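# Two holes in a grid: short proofs of the structure theorems for square-section braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado-Garduño and González proved that the braid group of $pq-2$ hard squares in a $p\times q$ rectangle has a minimal presentation whose relators are commutators. They also proved that for $q=3$ it is an HNN extension of a right-angled Artin group. We give short, independent proofs of both theorems by following the two holes instead of the squares. For the first, we reduce the configuration complex to a graph by collapsing cells and puncturing tori, with no computation in the group. For the second, we apply van Kampen's theorem to the decomposition "the holes are separated horizontally or vertically".

## 1. Introduction

Let $\mathrm{UC}(n,p\times q)$ be the space of $n$ unlabelled axis-parallel unit squares with disjoint interiors in a $p\times q$ rectangle. Let $B_n(p\times q)$ be its fundamental group. We prove the two main results of [4], namely Theorem 2.2 (with Corollary 2.3) and Theorem 2.5 there.

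**Theorem A.** *Let $p,q\ge3$, and put*
$$\beta_1=(p-1)(q-1)+1,\qquad \beta_2=\frac{(p^2+1)(q^2+1)-pq(2p+2q+3)+7(p+q-1)}2 .$$

1. *The group $B_{pq-2}(p\times q)$ has a presentation with $\beta_1$ generators and $\beta_2$ relators, each relator a commutator of two words. No presentation has fewer generators or fewer relators.*
2. *The space $\mathrm{UC}(pq-2,p\times q)$ is aspherical and is homotopy equivalent to the 2-complex of this presentation. Its homology is torsion-free, with Betti numbers $1,\beta_1,\beta_2$. Its homotopy dimension is $1$ if $p=q=3$, and $2$ otherwise.*

The right-angled Artin group $\mathrm{RAAG}(S)$ of a graph $S$ is generated by the vertices, subject to the relations that adjacent vertices commute. For $p\ge5$, let $S$ have vertices $x_i,x'_i,y_i,y'_i$ for $1\le i\le p-3$, and the following edges:

- (E1) $x_ix'_j$, $\;x'_iy'_j$, $\;y'_iy_j$ and $y_ix_j$, whenever $i+j>p-3$;
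- (E2) $x_ix'_j$ and $y'_iy_j$, whenever $i+j<p-5$.

Let $S_x$ be the subgraph induced by the $x_i,x'_i$ with $i\le p-5$. Let $S_y$ be the subgraph induced by the $y_i,y'_i$ with $i\le p-5$.

**Theorem B.** *For $p\ge5$, the rule $\varphi(x_i)=y_{p-4-i}$, $\varphi(x'_i)=y'_{p-4-i}$ defines an isomorphism between the subgroups $\mathrm{RAAG}(S_x)$ and $\mathrm{RAAG}(S_y)$ of $\mathrm{RAAG}(S)$. The group $B_{3p-2}(p\times3)$ is the HNN extension of $\mathrm{RAAG}(S)$ along $\varphi$.*

### Previous proofs

The proof in [4] starts from a presentation with $3(p-1)(q-1)$ generators, computed in [5] using the discrete gradient field of Farley and Sabalka [9]. Four rounds of Tietze transformations, partly suggested by computer exploration, turn its relators into thirteen families of commutators. Theorem B is then obtained by further changes of generators and the construction of two mutually inverse homomorphisms.

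The presentation in Theorem A can also be deduced from older results. Abrams' duality between particles and holes ([1, 2]; see also [5, Proposition 3.3]) identifies the group with the two-strand braid group of a grid graph. Ko and Park [11, Theorem 4.8] showed that the two-strand braid group of any planar graph has a minimal presentation by commutators of disjoint cycles, which settled a conjecture of Farley and Sabalka [10]. Their theorem is more general, but its proof again goes through Morse presentations and Tietze transformations. It does not give Theorem B.

### What is new

The new contribution is the two proofs. Neither uses a gradient field, a previously computed presentation, or the Ko–Park theorem.

- Theorem A follows from one geometric lemma, which removes a row of the grid, and a count of cells. Each relator appears as the commutator of two holes running around disjoint rectangles. We never need to expand it as a word.
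- Theorem B follows from a decomposition into two subcomplexes. The vertices of $S$ are loops of one hole around one face, and the stable letter exchanges the holes. No change of basis is needed.

The passage to holes is Abrams' idea. Our choice of tori is guided by Barnett and Farber [6], who showed that the tori of pairs of disjoint complementary regions form a basis of $H_2$ for two labelled points on a planar graph. We do not use their theorem.

Apart from textbook topology, our only input is the standard cubical model of [3], which both earlier routes also need.

## 2. Passing to the holes

Give $[1,p]\times[1,q]$ its unit cell structure. Its 1-skeleton $\Gamma$ is the grid graph with $p$ columns and $q$ rows. A *face* of $\Gamma$ is the boundary 4-cycle of a unit square. Cells are closed, so disjoint edges or faces have no common vertex.

Let $X=X(\Gamma)$ be the square complex whose cells are the unordered pairs $\{\sigma,\sigma'\}$ of disjoint cells of $\Gamma$. We think of its points as positions of two *holes*. For disjoint subgraphs $A,B\subset\Gamma$, we regard $A\times B$ as a subcomplex of $X$.

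**Lemma 1.** *The space $\mathrm{UC}(pq-2,p\times q)$ is homotopy equivalent to $X$, which is connected and aspherical.*

*Proof.* Record hard squares by their centres. By [3, Theorem 3.5], the space of $n$ labelled hard squares deformation retracts onto the union of all products of $n$ pairwise disjoint cells of $[1,p]\times[1,q]$. The inclusion is equivariant for the free action of the symmetric group, so it induces a homotopy equivalence of the quotients.

Take $n=pq-2$. No factor of such a product is a 2-cell, since the factors would then cover at least $n+3$ vertices. So a cell of the quotient consists of $k$ edges and $n-k$ vertices, and leaves $2-k$ vertices uncovered. Send it to the cell of $X$ formed by the same $k$ edges and the uncovered vertices. This is a bijection on cells. When a centre reaches one end of its edge, the other end becomes uncovered. Hence, reversing the parameter on each edge, we obtain an isomorphism of complexes.

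Any two holes can be slid along a Hamiltonian path of $\Gamma$ to its first two vertices, so $X$ is connected. The link of a vertex of $X$ is a simple bipartite graph, whose two classes are the moves of the two holes. It therefore has no cycle of length less than four. By Gromov's link condition and the Cartan–Hadamard theorem [7, II.5.20 and II.4.1], $X$ is aspherical. ∎

## 3. Proof of Theorem A

### Two moves

We shrink a subcomplex $Y\subset X$ by two kinds of move.

**Pruning.** For an edge $e$ of $\Gamma$, let $K(e)$ be the graph formed by the edges $e'$ such that the 2-cell $\{e,e'\}$ lies in the current complex $Y$. Suppose $e'$ is pendant in $K(e)$, that is, it has an endpoint $u$ of degree one. Then $\{e,e'\}$ is the only 2-cell of $Y$ containing the 1-cell $\{e,u\}$. Delete the interiors of both. This is an elementary collapse.

**Puncturing.** Suppose $C,D$ are disjoint cycles of $\Gamma$ and the torus $C\times D$ lies in $Y$. Delete the interior of one 2-cell of this torus.

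**Lemma 2.** *Suppose these moves reduce $X$ to a graph, using $k$ punctures. Then $X$ is homotopy equivalent to the 2-complex of a presentation with $1-\chi(X)+k$ generators and $k$ relators, all commutators.*

*Proof.* The moves preserve connectedness, so the final graph is homotopy equivalent to a wedge of circles. Now undo the moves one at a time.

Undoing a pruning does not change the homotopy type. Undoing a puncture attaches a disc along the boundary of a punctured torus. That loop is freely homotopic, within the punctured torus, to the commutator of the two coordinate circles. A homotopy equivalence extends over an attached disc, and the attaching map matters only up to homotopy [12, Lemmas 3.6 and 3.7]. So each puncture adds one commutator relator. The Euler characteristic gives the number of generators. ∎

### Removing a row

Let $\Delta\subset\Gamma$ be a rectangular subgrid. Call a face of $\Delta$ *inner* if it is disjoint from the outer boundary of $\Delta$. Put
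$$\tau(\Delta)=\#\{\text{unordered pairs of disjoint faces of }\Delta\}+\#\{\text{inner faces of }\Delta\}.$$

**Lemma 3.** *Let $\Delta$ have $c\ge3$ columns and $h\ge2$ rows, where $h\ge4$ or $c=3$. Let $\Delta'$ be the subgrid formed by its lower $h-1$ rows. Suppose the 2-cells of $Y$ are those of $X(\Delta)$. Then prunings and exactly $\tau(\Delta)-\tau(\Delta')$ punctures reduce $Y$ to a complex whose 2-cells are those of $X(\Delta')$.*

*Proof.* Let $f_1,\dots,f_{c-1}$ be the faces meeting the top row, from left to right. Let $t_j$ and $s_j$ be the top and bottom edges of $f_j$.

```
   o--t_{j-1}--o----t_j----o--t_{j+1}--o    row h
   |           |    f_j    |           |
   o-----------o----s_j----o-----------o    row h-1
   |           |    g_j    |           |
   o-----------o-----------o-----------o    row h-2
   |           |           |           |
   o-----------o-----------o-----------o    row h-3
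```

*Step 1: puncture $\{s_j,t_j\}$ for $1<j<c-1$.* If such a $j$ exists, then $h\ge4$. Let $g_j$ be the face below $s_j$. Let $C_j$ be the boundary of the block of nine faces centred on $g_j$, which is the outline of the figure. The torus $g_j\times C_j$ contains $\{s_j,t_j\}$ and no other cell $\{s_k,t_k\}$. So all these punctures are allowed.

*Step 2: puncture $\{\operatorname{top}f,\operatorname{top}g\}$ for every pair of disjoint faces $f,g$, at least one of which meets the top row.* Here $\operatorname{top}f$ is the top edge of $f$. Define the *height* of a pair of horizontal edges to be the sum of their row numbers, and make these punctures in order of nonincreasing height.

We check that the torus $f\times g$ is intact when its turn comes. It contains no cell deleted in Step 1, because the only face containing $t_j$ also contains $s_j$. It contains no cell deleted earlier in Step 2, because its other pairs of horizontal edges have strictly smaller height than $\{\operatorname{top}f,\operatorname{top}g\}$.

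The faces $g_j$ of Step 1 are exactly the inner faces of $\Delta$ that are not inner in $\Delta'$. So we have made $\tau(\Delta)-\tau(\Delta')$ punctures.

*Step 3: prune the remaining cells $\{s_j,t_i\}$ with $|i-j|\le1$.* The two vertical edges at the ends of $t_j$ meet $s_j$, so they do not belong to $K(s_j)$. If $j=1$ or $j=c-1$, then $t_j$ ends at a corner of $\Delta$. It is therefore pendant in $K(s_j)$, and we prune it. For every other $j$, Step 1 has already removed $t_j$ from $K(s_j)$. In both cases $t_{j-1}$ and $t_{j+1}$, where they exist, are now pendant in $K(s_j)$. Prune them.

*Step 4: prune the remaining 2-cells that involve some $t_i$.* Every horizontal edge above the bottom row is $\operatorname{top}g$ for a face $g$. We claim that no such edge lies in $K(t_i)$.

- If $g$ is disjoint from $f_i$, then Step 2 removed it.
- If $g$ meets $f_i$, then either $\operatorname{top}g$ meets $t_i$, or $\operatorname{top}g=s_j$ with $|i-j|\le1$ and it was removed in Step 1 or 3.

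Thus $K(t_i)$ lies in the tree formed by the columns and the bottom row. It is a forest, so we can prune all its edges. Do this for each $i$.

*Step 5: prune the remaining cells $\{e,e'\}$ in which $e'$ is a vertical edge meeting the top row.* After Step 4, $K(e)$ contains no $t_i$. So $e'$ is pendant in $K(e)$.

We have deleted exactly the 2-cells that involve an edge outside $\Delta'$. ∎

Starting from $X$, apply Lemma 3 until three rows remain. Turn the grid through a right angle, so that it has three columns, and apply Lemma 3 until one row remains. That row has no faces and no two disjoint edges. Hence $X$ has been reduced to a graph, using $\tau(\Gamma)$ punctures in total.

### Counting

The grid $\Gamma$ has $F=(p-1)(q-1)$ faces, of which $(p-3)(q-3)$ are inner. There are $(p-2)(q-1)+(p-1)(q-2)$ pairs of faces sharing an edge, and $2(p-2)(q-2)$ pairs sharing only a vertex. Therefore
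$$\tau(\Gamma)=\binom F2-3F+p+q=\beta_2,$$
where the last equality follows by substituting $F=pq-p-q+1$.

The grid has $V=pq$ vertices and $E=V+F-1=2F+p+q-2$ edges. There are $4F$ pairs of edges meeting at a right angle, and $(p-2)q+p(q-2)=2F-2$ pairs meeting in a straight line. Counting the cells of $X$ gives
$$\chi(X)=\binom V2-E(V-2)+\binom E2-(6F-2)=\binom F2+E-6F+2=\tau(\Gamma)-F .$$
Thus $1-\chi(X)+\tau(\Gamma)=F+1=\beta_1$.

Lemmas 1 and 2 now give the presentation, the homotopy equivalence and the asphericity in Theorem A. Since the relators are commutators, the cellular boundary maps of the presentation complex vanish. So its homology groups are $\mathbb Z$, $\mathbb Z^{\beta_1}$ and $\mathbb Z^{\beta_2}$.

If $p=q=3$, the presentation complex is a wedge of five circles. Otherwise $\Gamma$ has two disjoint faces, so $\beta_2>0$ and the homotopy dimension is two.

Finally, the 2-complex of any presentation of the group can be made aspherical by adding cells of dimension at least three. It is then homotopy equivalent to $X$. So it has at least $\beta_1$ one-cells and at least $\beta_2$ two-cells. This proves Theorem A. ∎

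## 4. Proof of Theorem B

This section uses only Lemma 1. Let $q=3$ and $m=p-1$.

Write $R$ and $R'$ for the bottom and top rows of $\Gamma$. Let $\Lambda$ be the ladder on rows 1 and 2, and $\Lambda'$ the ladder on rows 2 and 3. Number their faces $f_1,\dots,f_m$ and $f'_1,\dots,f'_m$ from left to right. For a subgraph $A$, let $A_{\le k}$ and $A_{>k}$ be its parts induced on the columns $\le k$ and $>k$.

Cells of $\Gamma$ are products of intervals, so two disjoint cells have disjoint projections on one of the axes. Hence $X=Z\cup W$, where
$$Z=\bigcup_{k=1}^{m}\Gamma_{\le k}\times\Gamma_{>k},\qquad W=(\Lambda\times R')\cup(R\times\Lambda').$$
In $Z$ there is a left hole and a right hole. In $W$ there is a lower hole and an upper hole.

Put $P=\{(1,1),(p,3)\}$ and $P^*=\{(1,3),(p,1)\}$. Both configurations lie in each of the contractible subcomplexes
$$O_Z=(\text{first column})\times(\text{last column})\subset Z,\qquad O_W=R\times R'\subset W.$$
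We use $O_Z$ and $O_W$ as base points. That is, we identify $\pi_1(Z,P)$ with $\pi_1(Z,P^*)$ by a path in $O_Z$, and similarly for $W$.

A hole on $R$ *lassos* $f_i$ by moving along $R$ to $f_i$, going once around it counterclockwise, and returning along $R$. The other hole stays still. A hole on $R'$ lassos $f'_i$ in the same way, moving along $R'$. The lassos form a free basis of the fundamental group of a ladder: use the spanning tree made of the outer row and the rungs.

**The group of $W$.** The two products forming $W$ meet in $O_W$. So $\pi_1W$ is free on the lassos $w_i$ of $f_i$ and $w'_i$ of $f'_i$, for $1\le i\le m$.

**The group of $Z$.** For $1\le i<m$, let $l_i,l'_i$ be the lassos of $f_i,f'_i$ by the left hole, starting from $(1,1)$ and $(1,3)$ respectively. For $1<j\le m$, let $r_j,r'_j$ be the lassos of $f_j,f'_j$ by the right hole, starting from $(p,1)$ and $(p,3)$ respectively.

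Each of $\Gamma_{\le k}$ and $\Gamma_{>k}$ consists of two ladders glued along a path. So $\pi_1(\Gamma_{\le k}\times\Gamma_{>k})$ is the direct product of the free groups on $\{l_i,l'_i:i<k\}$ and $\{r_j,r'_j:j>k\}$.

For $k\ge2$, the $k$-th product in $Z$ meets the union of the earlier ones in $\Gamma_{\le k-1}\times\Gamma_{>k}$. This intersection is connected, and its group is generated by the lassos common to the $(k-1)$-st and $k$-th products. By van Kampen's theorem, $\pi_1Z$ is generated by all the lassos, with defining relations
$$l_i\text{ and }l'_i\ \text{ commute with }\ r_j\text{ and }r'_j\qquad\text{whenever } j-i\ge2. \tag{1}$$

**The intersection.** We have $Z\cap W=N\sqcup N^*$, where the left hole is the lower one in $N$ and the upper one in $N^*$. The complex $N$ is the union of the products
$$\Lambda_{\le k}\times R'_{>k}\qquad\text{and}\qquad R_{\le k}\times\Lambda'_{>k}\qquad(1\le k\le m).$$
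These all contain $P$, and any two meet in a product of connected graphs. So $N$ is connected, and $\pi_1(N,P)$ is generated by the groups of these products. Its generators are thus the lassos $l_i$ and $r'_j$. Viewed in $W$, the same loops are $w_i$ and $w'_j$.

By mirror symmetry, $N^*$ is connected and $\pi_1(N^*,P^*)$ is generated by the lassos $r_j$ and $l'_i$. Viewed in $W$, these are $w_j$ and $w'_i$.

**Gluing.** Let $v$ be the loop that goes from $P$ to $P^*$ in $O_W$ and returns in $O_Z$. It exchanges the holes by a half turn along the boundary of the grid.

We apply van Kampen's theorem for an intersection with two components [8]. It says that $\pi_1X$ is obtained from $\pi_1Z*\pi_1W*\langle v\rangle$ by equating the two images of each loop in $N$, and making $v$ conjugate the $Z$-image of each loop in $N^*$ to its $W$-image. No injectivity is required. The added relations are
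$$w_i=l_i,\qquad w'_j=r'_j,\qquad w_j=vr_jv^{-1},\qquad w'_i=vl'_iv^{-1}\qquad(i<m,\ j>1).$$
These define each $w_i$ and $w'_i$ once if $i\in\{1,m\}$, and twice otherwise. So $\pi_1X$ is generated by $v$ and the lassos of $Z$, subject to (1) and
$$vr_iv^{-1}=l_i,\qquad vl'_iv^{-1}=r'_i\qquad(2\le i\le m-1). \tag{2}$$

**Reading off the statement.** The generators $r_2,r'_2,l_{m-1},l'_{m-1}$ do not occur in (1). Since $m\ge4$, the indices $2$ and $m-1$ are distinct, and the four relations (2) with these indices merely define those four generators. Discard these generators and relations. Rename the remaining lassos:
$$x_i=r_{i+2},\qquad y'_i=r'_{i+2},\qquad y_i=l_{p-2-i},\qquad x'_i=l'_{p-2-i}\qquad(1\le i\le p-3).$$
The inequality $(i+2)-(p-2-j)\ge2$ is equivalent to $i+j>p-3$. So (1) says exactly that the endpoints of each edge (E1) commute. What remains of (2) is
$$vx_iv^{-1}=y_{p-4-i},\qquad vx'_iv^{-1}=y'_{p-4-i}\qquad(1\le i\le p-5). \tag{3}$$

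It remains to account for the edges (E2), all of which lie in $S_x$ or $S_y$. The edges of $S_x$ are the pairs $x_ix'_j$ with $|i+j-(p-4)|\ge2$, and the edges of $S_y$ are the pairs $y_iy'_j$ with the same condition. Such an edge has type (E1) when $i+j-(p-4)$ is positive, and type (E2) when it is negative.

Replacing $i,j$ by $p-4-i,\ p-4-j$ negates this quantity. Hence $\varphi\colon S_x\to S_y$ is a graph isomorphism that exchanges the two types of edge. By (3), each commutation relation of type (E2) is therefore a conjugate by $v^{\pm1}$ of one of type (E1). Adding these relations does not change the group.

The right-angled Artin group of an induced subgraph embeds in $\mathrm{RAAG}(S)$, because killing the other generators gives a left inverse. So $\varphi$ is an isomorphism between subgroups of $\mathrm{RAAG}(S)$, and
$$B_{3p-2}(p\times3)\cong\big\langle\,\mathrm{RAAG}(S),\,v\ \big|\ vgv^{-1}=\varphi(g)\ \text{ for } g\in\mathrm{RAAG}(S_x)\,\big\rangle .$$
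This proves Theorem B. ∎
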